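\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Products of sections and the Calabi functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Sz\'ekelyhidi's lower bound for the Calabi
functional, which shows that a polarised manifold with an extremal metric is
relatively K-semistable. Donaldson's lower bound is proved along the way. The
method is to compare the weights of a test-configuration in degrees $k$ and
$2k$ by multiplying sections. The only estimate needed is a mean value
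inequality on a ball in $\mathbf{C}^n$.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ with an ample line
bundle $L$. Calabi~\cite{Cal82} proposed to single out a K\"ahler metric
$\omega\in 2\pi c_1(L)$ by minimising
\[ \Vert S(\omega)-\hat S\Vert_{L^2}^2
   =\int_X (S(\omega)-\hat S)^2\,\frac{\omega^n}{n!}, \]
where $S(\omega)$ is the scalar curvature and $\hat S$ its average. The
critical points are the \emph{extremal metrics}. Donaldson~\cite{Don05} bounded
this functional from below in terms of the Futaki invariant of a
test-configuration. In his thesis~\cite{Sz06} Sz\'ekelyhidi refined the bound
to take account of automorphisms. This is the result which connects extremal
metrics with K-stability in that work, and it is the one that we reprove. (The
thesis also studies toric and ruled surfaces, which we do not discuss.)

\begin{thmmain}
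Let $T$ be a torus of automorphisms of $(X,L)$, with extremal vector field
$\chi$. Suppose that a test-configuration compatible with $T$ induces the
action $\alpha$ on its central fibre, and that $F_\chi(\alpha)<0$. Then every
K\"ahler metric $\omega\in2\pi c_1(L)$ satisfies
\[ \Vert S(\omega)-\hat S\Vert_{L^2}^2\geq
   4(2\pi)^n\frac{F_\chi(\alpha)^2}{\Vert\alpha\Vert^2}
   +\Vert\chi\Vert_{L^2}^2. \]
\end{thmmain}

\noindent For maximal $T$ this is Theorem~3.3.2 of~\cite{Sz06}, where the
constant is stated as $2(2\pi)^n$, although the argument given there also
yields $4(2\pi)^n$. For trivial $T$ it is Donaldson's bound. The metric need
not be $T$-invariant, and the central fibre can be an arbitrary scheme.

In~\cite{Sz06} the theorem is a short consequence of Donaldson's bound, so the
difficulty lies in the latter. We know of two approaches to it. The original
one~\cite{Don05}, also followed in~\cite{Sz14} and recently in~\cite{Fr26},
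approximates $\omega$ by Fubini-Study metrics. It needs the expansion of the
Bergman kernel with derivatives~\cite{Ti90,Ze98,Lu00}, the monotonicity of a
moment map on the space of projective embeddings, and the identification of an
integral over the singular limit cycle with an algebraic weight. The second
approach, found in work of Chen~\cite{Ch09}, Dervan~\cite{De18} and
Xia~\cite{Xi21}, studies the Mabuchi functional along weak geodesics, and rests
on the theory of the degenerate complex Monge-Amp\`ere equation. Building on
it, Hisamoto~\cite{Hi26} has recently shown that Donaldson's bound is sharp.

Our proof uses none of these tools. A test-configuration assigns weights to the
sections of $L^k$, and the weight of a product is at least the sum of the
weights of the factors. We show that the multiplication map
\[ H^0(X,L^k)\otimes H^0(X,L^k)\to H^0(X,L^{2k}) \]
is a contraction for $L^2$-norms, if on the right the volume form is multiplied
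by $(2/k)^n(1-\frac{3S}{4k}-Ck^{-2})$. Taking a trace gives a lower bound for
$w_{2k}-2^{n+1}w_k$, where $w_k$ is the total weight in degree $k$. The leading
terms cancel in this difference, which leaves the coefficient that we need for
the Futaki invariant. The contraction property comes from Jensen's inequality,
and no $\bar\partial$-equation has to be solved. Beyond textbook K\"ahler
geometry we use only the Riemann-Roch theorem on $X$ and the standard facts
about flat families which underlie the definition of the Futaki invariant.

The closest earlier work is that of Finski. In~\cite{Fi22} he treats
multiplication as restriction to the diagonal in $X\times X$ and finds its
asymptotics to leading order, and in~\cite{Fi24} he uses it to compare the
weight operators of a filtration in different degrees. Those papers rely on
Bergman kernel asymptotics. The multiplication map has also been studied from
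the point of view of geometric invariant theory by Behrend-Noohi~\cite{BN15}.
What appears to be new here is the second order estimate of
Proposition~\ref{prop:product}, its direct proof, and its use to bound the
Futaki invariant. Other borrowed ideas are credited where they occur.

\subsection*{Section summary}
Section~\ref{sec:tc} gives the definitions and passes from a test-configuration
to a filtration. In Section~\ref{sec:est} we prove the mean value inequality
and apply it twice, at a point of $X$ and along the diagonal of $X\times X$.
The two are combined in Section~\ref{sec:lower} to prove the theorem.

\section{Test-configurations and filtrations}\label{sec:tc}

In this section we set up notation, with the conventions of~\cite{Sz06}, and
record the one property of test-configurations that will be used.

Given $\omega\in2\pi c_1(L)$, choose a Hermitian metric on $L$, written locally
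as $e^{-\phi}$, such that
$\omega=i\partial\bar\partial\phi=ig_{j\bar l}\,dz^j\wedge d\bar z^l$. Then
$S=-g^{j\bar l}\partial_j\partial_{\bar l}\log\det g$. We use the measure
\[ d\mu=\frac{\omega^n}{(2\pi)^n n!}=\det g\;dV, \]
where $dV$ is Lebesgue measure on $\mathbf{C}^n$ divided by $\pi^n$. Write
$\Vert\cdot\Vert_\mu$ for $L^2$-norms with respect to $\mu$, so that
$\Vert\cdot\Vert_{L^2}^2=(2\pi)^n\Vert\cdot\Vert_\mu^2$. Let $H_k=H^0(X,L^k)$,
with the inner product defined by $\mu$. Throughout, $k$ is large and $C$
denotes a constant independent of $k$. By the Riemann-Roch theorem,
\begin{equation}\label{eq:RR}
 d_k=\dim H_k=\int_X\Big(k^n+\frac S2k^{n-1}\Big)d\mu+O(k^{n-2}).
\end{equation}

Let $T$ be a compact torus of automorphisms of $X$, lifted to $L$, with Lie
algebra $\mathfrak{t}$. We do not distinguish its action from that of its
complexification.

\begin{defn}
A \emph{test-configuration} for $(X,L)$ is a flat projective family
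$\mathcal{X}\to\mathbf{C}$ with a relatively ample line bundle $\mathcal{L}$,
and a $\mathbf{C}^*$-action on $(\mathcal{X},\mathcal{L})$ covering
multiplication on $\mathbf{C}$, whose fibre over $1$ is $(X,L)$. It is
\emph{compatible with $T$} if the action of $T$ extends to
$(\mathcal{X},\mathcal{L})$, preserving each fibre and commuting with
$\mathbf{C}^*$.
\end{defn}

\noindent The coordinate $t$ on $\mathbf{C}$, as a function, has weight $-1$.
If the fibre over $1$ is $(X,L^r)$ instead, we normalise as usual by reading
$\mathcal{L}^{k/r}$ for $\mathcal{L}^k$ and taking $k$ divisible by $r$.
Nothing else changes below.

Let $(X_0,L_0)$ be the central fibre and $\alpha$ the $\mathbf{C}^*$-action on
it. The space $H^0(X_0,L_0^k)$ has a basis of joint eigenvectors for $\alpha$
and $T$, so each $\gamma\in\mathbf{R}\alpha\oplus\mathfrak{t}$ has real weights
$\lambda_1,\ldots,\lambda_{d_k}$ on this space, depending linearly on $\gamma$.
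Their sum and the sum of their squares are polynomials in large $k$. With
$\bar\lambda$ the mean of the $\lambda_i$, define $a_0,a_1$ and
$\Vert\gamma\Vert$ by
\begin{equation}\label{eq:exp}
\begin{aligned}
 w_k=\sum_i\lambda_i&=a_0k^{n+1}+a_1k^n+O(k^{n-1}),\\
 \sum_i(\lambda_i-\bar\lambda)^2&=\Vert\gamma\Vert^2k^{n+2}+O(k^{n+1}).
\end{aligned}
\end{equation}
By~\eqref{eq:RR} the ratio of the first two coefficients of $d_k$ is
$\hat S/2$, so the \emph{Futaki invariant} of~\cite{Don02} is
\[ F(\gamma)=\frac{\hat S}{2}a_0-a_1. \]
Thus $F$ is linear, and $\Vert\cdot\Vert^2$ comes from a positive semidefinite
bilinear form $\langle\cdot,\cdot\rangle$. Neither changes if we add a fixed
multiple of $k$ to all the weights.

The next lemma is the usual construction of a filtration from a
test-configuration (see Witt Nystr\"om~\cite{WN12}, and
also~\cite[Lemma~2]{Don05}), with the torus included.

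\begin{lem}\label{lem:filt}
Let $\gamma=b\alpha+\beta$ with $b\geq0$ and $\beta\in\mathfrak{t}$. Then
$|\lambda_i|\leq Ck$, and each $H_k$ has a basis $s_1,\ldots,s_{d_k}$ such that
the subspaces
$\mathcal{F}^\lambda H_k=\mathrm{span}\{s_i:\lambda_i\geq\lambda\}$ satisfy
\begin{equation}\label{eq:mult}
 \mathcal{F}^\lambda H_k\cdot\mathcal{F}^{\lambda'}H_k
 \subset\mathcal{F}^{\lambda+\lambda'}H_{2k}.
\end{equation}
Moreover $T$ has the same weights on $H_k$ as on $H^0(X_0,L_0^k)$.
\end{lem}
\begin{proof}
The bound holds because the section ring of $(X_0,L_0)$ is generated by
finitely many eigenvectors. By flatness and Serre vanishing, the spaces
$H^0(X_t,\mathcal{L}^k)$ are the fibres of a vector bundle over $\mathbf{C}$
whose space of sections is $H^0(\mathcal{X},\mathcal{L}^k)$. Lift an eigenbasis
of the fibre over $0$ to eigenvectors
$\tilde s_i\in H^0(\mathcal{X},\mathcal{L}^k)$. The set of $t$ where these fail
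to form a basis is closed and $\mathbf{C}^*$-invariant and does not contain
$0$, so it is empty. Let $s_i$ be the value of $\tilde s_i$ at $t=1$. The last
claim is now clear.

Use primes for the corresponding objects in degree $2k$. The product
$\tilde s_i\tilde s_j$ is a linear combination of terms $t^m\tilde s'_p$ with
$m\geq0$, having the same weights as $\tilde s_i\tilde s_j$. The weight of
$\gamma$ on $t$ is $-b$, so for each such term
$\lambda'_p=\lambda_i+\lambda_j+bm\geq\lambda_i+\lambda_j$. Setting $t=1$
gives~\eqref{eq:mult}.
\end{proof}

Applying the Gram-Schmidt process in order of decreasing weight does not change
the subspaces $\mathcal{F}^\lambda H_k$. We can therefore take the $s_i$ to be
orthonormal for any inner product that we choose.

By the lemma, the restrictions of $F$ and $\langle\cdot,\cdot\rangle$ to
$\mathfrak{t}$ can be computed on $X$, and the latter is positive definite (see
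Lemma~\ref{lem:ham}). The \emph{extremal vector field} $\chi\in\mathfrak{t}$
and the \emph{modified Futaki invariant} are defined by
\[ F(\beta)=\langle\chi,\beta\rangle\quad\text{for all }\beta\in\mathfrak{t},
 \qquad F_\chi(\alpha)=F(\alpha)-\langle\chi,\alpha\rangle. \]
We call $(X,L)$ \emph{K-semistable relative to $T$} if $F_\chi(\alpha)\geq0$
for all compatible test-configurations. Finally $\Vert\chi\Vert_{L^2}$ is the
differential-geometric norm of Futaki-Mabuchi~\cite{FM95}: for a $T$-invariant
metric, it is the $L^2$-norm of the orthogonal projection of $S-\hat S$ onto
the space of mean zero Hamiltonians of elements of $\mathfrak{t}$.

\section{Estimates for holomorphic sections}\label{sec:est}

This section contains all of the analysis. The test-configuration plays no part
in it.

\subsection{A mean value inequality}

On $\mathbf{C}^n$ we write $\Delta=\sum_j\partial_j\partial_{\bar j}$, and $B$
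is the closed ball of radius $\epsilon$ about the origin.

\begin{lem}\label{lem:mean}
Let $\psi,\eta$ be smooth real functions on $B$ with
$\partial_j\partial_{\bar l}\psi(0)=\delta_{jl}$ and $\eta(0)=0$. For all $f$
holomorphic near $B$,
\[ k^n\int_B|f|^2e^{-k\psi+\eta}\,dV\geq|f(0)|^2e^{-k\psi(0)}
 \Big(1+\frac{2\Delta\eta(0)-\Delta^2\psi(0)}{2k}-\frac{C}{k^2}\Big), \]
where $C$ depends only on $n$, $\epsilon$ and bounds for $\psi,\eta$ in $C^6$.
\end{lem}
\begin{proof}
We may assume that $f(0)\neq0$. The measure $k^ne^{-k|z|^2}dV$ on $B$ has mass
$Z=1-O(k^{-2})$. Let $E$ denote the average with respect to it. Up to
exponentially small errors, $E(z^a\bar z^{a'})$ is $a!\,k^{-|a|}$ if the
multi-indices $a,a'$ agree, and zero otherwise. Taylor's theorem therefore
gives, for smooth $u$,
\[ E(u)=u(0)+\frac{\Delta u(0)}{k}+\frac{\Delta^2u(0)}{2k^2}+O(k^{-3}). \]
Also $E(\log|f|^2)\geq\log|f(0)|^2$, since $\log|f|^2$ is subharmonic and the
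measure is radial. By Jensen's inequality the logarithm of the left hand side
in the lemma is at least
\begin{multline*}
 \log Z+E(\log|f|^2)-kE(\psi-|z|^2)+E(\eta)\\
 \geq\log|f(0)|^2-k\psi(0)-\frac{\Delta^2\psi(0)}{2k}
 +\frac{\Delta\eta(0)}{k}-\frac{C}{k^2}.
\end{multline*}
Now exponentiate, and use $e^y\geq1+y$.
\end{proof}

We will apply this in holomorphic normal coordinates, and we need these to
depend smoothly on their centre. Write $T_xX$ for the holomorphic tangent
space, identified with $\mathbf{C}^n$ by any unitary frame.

\begin{lem}\label{lem:chart}
For small $\epsilon$ there are holomorphic charts $e_x:B\subset T_xX\to X$,
depending smoothly on $x\in X$, with $e_x(0)=x$ and $de_x(0)=I$, in which the
first derivatives of $g$ vanish at the origin.
\end{lem}
\begin{proof}
We construct the inverse maps. These should be holomorphic maps $\ell_x$ from a
neighbourhood of $x$ to $T_xX$ satisfying $\ell_x=0$, $d\ell_x=I$ and
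$\nabla d\ell_x=0$ at $x$. The last condition says that the Christoffel symbols
$\Gamma$ vanish at $x$ in the coordinates $\ell_x$. For $x$ in a coordinate
patch we can take $\ell_x(y)=(y-x)+\frac12\Gamma_x(y-x,y-x)$. The conditions
are affine in $\ell_x$, so these choices can be combined by a partition of
unity in the variable $x$. Now apply the inverse function theorem and the
compactness of $X$.
\end{proof}

In the chart $e_x$ we have $g_{j\bar l}=\delta_{jl}+O(|z|^2)$, and hence
\begin{equation}\label{eq:S}
 \Delta^2\phi(0)=\Delta\log\det g\,(0)=-S(x).
\end{equation}
We take $\phi$ from a fixed finite collection of trivialisations of $L$,
decreasing $\epsilon$ if necessary. By compactness the constants in the
following applications of Lemma~\ref{lem:mean} are then independent of $x$.

\subsection{The density of sections}

Let $\rho_k=\sum_i|s_i|^2$, where the $s_i$ form an orthonormal basis of $H_k$.
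The following weak form of the Bergman kernel expansion will be enough.
Combining a local upper bound with a dimension count is a familiar device at
leading order (see Berndtsson~\cite{Be03}), and a related second order
calculation appears in~\cite{Don15}.

\begin{prop}\label{prop:density}
We have $\rho_k\leq Ck^n$, and
\[ \int_X\Big|\rho_k-k^n-\frac S2k^{n-1}\Big|\,d\mu=O(k^{n-2}). \]
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:mean} in the chart $e_x$, with $\psi=\phi$ and
$\eta=\log\det g$. By~\eqref{eq:S}, every $s\in H_k$ satisfies
\[ k^n\Vert s\Vert_\mu^2\geq|s(x)|^2\Big(1-\frac{S(x)}{2k}-\frac C{k^2}\Big). \]
Since $\rho_k(x)$ is the maximum of $|s(x)|^2$ over sections of norm one, the
function $k^n+\frac12Sk^{n-1}+Ck^{n-2}-\rho_k$ is non-negative for a suitable
$C$. As $\int_X\rho_k\,d\mu=d_k$, its integral is $O(k^{n-2})$
by~\eqref{eq:RR}.
\end{proof}

\subsection{Products of sections}

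An element $G\in H_k\otimes H_k$ is a holomorphic section over $X\times X$, and
its norm in the tensor product is its $L^2$-norm for $\mu\times\mu$. The
multiplication map $M:H_k\otimes H_k\to H_{2k}$ is given by $(MG)(x)=G(x,x)$.

\begin{prop}\label{prop:product}
There is a constant $C$ such that for all $G\in H_k\otimes H_k$,
\[ \int_X|MG|^2\sigma_k\,d\mu\leq\Vert G\Vert^2,\qquad\text{where}\quad
 \sigma_k=\Big(\frac2k\Big)^n\Big(1-\frac{3S}{4k}-\frac{C}{k^2}\Big). \]
\end{prop}
\begin{proof}
We fill a neighbourhood of the diagonal with holomorphic balls, using the map
\[ \Phi(x,v)=(e_x(v),e_x(-v)),\qquad v\in B\subset T_xX. \]
It identifies the zero section with the diagonal and has invertible derivative
there, so it is a diffeomorphism onto its image if $\epsilon$ is small. Define
the smooth function $\eta$ by
\[ \Phi^*(\mu\times\mu)=4^ne^{\eta_x(v)}\,dV(v)\,d\mu(x). \]

To compute $\eta$ over a given point, use the normal chart at that point as
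coordinates, and trivialise the tangent bundle by the coordinate fields. The
point is now $x=0$, and $e_0(v)=v$. Let $P(v)$ be the real $2n\times2n$ matrix
of derivatives of $e_x(v)$ with respect to $x$, at $x=0$. Since
$e_x(v)=x+v+O(|v|^2)$, we have $P(v)=I+O(|v|^2)$. Since $e_x(v)$ is holomorphic
in $v$, the entries of $P$ are harmonic. The derivative of $\Phi$ at $(0,v)$ is
\[ \begin{pmatrix}P(v)&I\\P(-v)&-I\end{pmatrix}, \]
whose determinant is $\det(P(v)+P(-v))$. As $g(0)=I$, it follows that
\[ \eta_0(v)=\log\det g(v)+\log\det g(-v)+\log\det\frac{P(v)+P(-v)}2. \]
The last term equals $\frac12\mathrm{Tr}(P(v)+P(-v)-2I)+O(|v|^4)$, so its
Laplacian vanishes at the origin. By~\eqref{eq:S} we conclude that
$\eta_x(0)=0$ and $\Delta\eta_x(0)=-2S(x)$ for every $x$.

In the chart $e_x$ we have $|G(\Phi(x,v))|^2=|f(v)|^2e^{-2k\psi(v)}$, where $f$
is holomorphic and $\psi(v)=\frac12(\phi(v)+\phi(-v))$. Here
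$\Delta^2\psi(0)=-S(x)$, so Lemma~\ref{lem:mean}, with $2k$ in place of $k$,
gives
\[ (2k)^n\int_B|G(\Phi(x,v))|^2e^{\eta_x(v)}\,dV(v)\geq
 |G(x,x)|^2\Big(1-\frac{3S(x)}{4k}-\frac C{k^2}\Big). \]
Multiply by $4^n(2k)^{-n}$ and integrate over $x$. The left hand side becomes
the integral of $|G|^2$ over the image of $\Phi$, which is at most
$\Vert G\Vert^2$.
\end{proof}

\begin{ex}
Take $\mathcal{O}(1)$ over $\mathbf{P}^1$ with the round metric, so that $S=2$
and $\rho_k=k+1$. For the unweighted norms, $MM^*$ is a scalar by Schur's
lemma, and its trace is $\int\rho_k^2\,d\mu=(k+1)^2$. The best constant that
could replace $\sigma_k$ is therefore
\[ \frac{2k+1}{(k+1)^2}=\frac2k\Big(1-\frac3{2k}+O(k^{-2})\Big), \]
in agreement with the proposition.
\end{ex}

\section{Lower bound on the Calabi functional}\label{sec:lower}

We now fix a test-configuration compatible with $T$. We first prove Donaldson's
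inequality for all of its twists by elements of $\mathfrak{t}$, rational or
not, and then choose the best twist.

\subsection{Doubling the degree}

\begin{thm}\label{thm:don}
Let $\gamma=b\alpha+\beta$ with $b\geq0$ and $\beta\in\mathfrak{t}$. For every
K\"ahler metric $\omega\in2\pi c_1(L)$,
\[ -2F(\gamma)\leq\Vert\gamma\Vert\,\Vert S-\hat S\Vert_\mu. \]
\end{thm}
\begin{proof}
Adding a fixed multiple of $k$ to the weights preserves~\eqref{eq:mult}, so we
can assume that $0\leq\lambda_i\leq Ck$. Choose the basis $s_i$ of $H_k$ in
Lemma~\ref{lem:filt} to be orthonormal for $\mu$. Choose the basis $s'_p$ of
$H_{2k}$, with weights $\lambda'_p$, to be orthonormal for the positive measure
$\sigma_k\mu$. Write
\[ s_is_j=\sum_pM_{ij}^p\,s'_p. \]
By~\eqref{eq:mult}, $M_{ij}^p=0$ unless $\lambda_i+\lambda_j\leq\lambda'_p$. By
Proposition~\ref{prop:product} the matrix $M$ has operator norm at most one, so
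each of its rows satisfies $\sum_{i,j}|M^p_{ij}|^2\leq1$. Setting
$u_k=\sum_i\lambda_i|s_i|^2$, we obtain
\begin{equation}\label{eq:key}
 2\int_Xu_k\rho_k\sigma_k\,d\mu
 =\sum_{i,j,p}(\lambda_i+\lambda_j)|M_{ij}^p|^2
 \leq\sum_p\lambda'_p=w_{2k}.
\end{equation}

It remains to expand the two sides. Proposition~\ref{prop:density} shows that
$0\leq u_k\leq Ck^{n+1}$, and that $\rho_k\sigma_k=2^n(1-\frac{S}{4k})$ up to
an error which is $O(k^{-2})$ in $L^1$. Since $\int_Xu_k\,d\mu=w_k$,
inequality~\eqref{eq:key} becomes
\[ 2^{n+1}w_k-w_{2k}\leq\frac{2^{n-1}}k\int_XSu_k\,d\mu+O(k^{n-1}). \]
By~\eqref{eq:exp} the left hand side is $2^na_1k^n+O(k^{n-1})$. Together with
$a_0=k^{-n-1}\int_Xu_k\,d\mu+O(k^{-1})$, this gives
\begin{equation}\label{eq:F}
 -2F(\gamma)=2a_1-\hat Sa_0\leq
 k^{-n-1}\int_X(S-\hat S)u_k\,d\mu+O(k^{-1}).
\end{equation}
Here we can replace $u_k$ by $u_k-\bar\lambda\rho_k$, because
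$\bar\lambda=O(k)$ and $\int_X(S-\hat S)\rho_k\,d\mu=O(k^{n-1})$. The
Cauchy-Schwarz inequality gives
\[ \sum_i\int_X(\lambda_i-\bar\lambda)(S-\hat S)|s_i|^2\,d\mu\leq
 \Big(\sum_i(\lambda_i-\bar\lambda)^2\Big)^{\frac12}
 \Big(\int_X(S-\hat S)^2\rho_k\,d\mu\Big)^{\frac12}, \]
and the right hand side is
$k^{n+1}(\Vert\gamma\Vert\,\Vert S-\hat S\Vert_\mu+o(1))$. The result follows
on letting $k\to\infty$ in~\eqref{eq:F}.
\end{proof}

\begin{rem}
H\"older's inequality in the last step gives the $L^q$ bounds of~\cite{Don05}.
The central fibre entered only through the weights, so the proof applies to any
filtration with weights $O(k)$ satisfying~\eqref{eq:exp} and~\eqref{eq:mult},
whether or not it is finitely generated.
\end{rem}

\subsection{The extremal vector field}

We need to compare the algebraic and differential-geometric norms of $\chi$.
The formulae for this are well known (see~\cite{Don02,Sz06}, and~\cite{Sz14}
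for a derivation from the Bergman kernel). We include a proof to show that
Proposition~\ref{prop:density} is sufficient.

\begin{lem}\label{lem:ham}
Suppose that $\omega$ is $T$-invariant, and let $f$ be the mean zero
Hamiltonian of $\beta\in\mathfrak{t}$, with its sign fixed as in the proof.
Then
\[ F(\beta)=-\frac12\int_Xf(S-\hat S)\,d\mu,\qquad
   \Vert\beta\Vert^2=\int_Xf^2\,d\mu. \]
Consequently $\Vert\chi\Vert_{L^2}^2=4(2\pi)^n\Vert\chi\Vert^2$.
\end{lem}
\begin{proof}
The metric on $L$ is $T$-invariant too. The weights of $\beta$ on $H_k$ are the
eigenvalues of the Hermitian operator $\nabla_v+kf$, where $v$ is a holomorphic
vector field of type $(1,0)$ and $f$ is a real Hamiltonian for $\beta$. Adding
a constant to $f$ shifts the weights by a multiple of $k$, so we may take $f$
to have mean zero. Let $D=v+kf$, acting on functions. If $s$ is a holomorphic
eigensection of weight $\lambda$, then $v(|s|^2)=(\nabla_vs,s)$ and so
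$D|s|^2=\lambda|s|^2$. Summing over an orthonormal eigenbasis and integrating
by parts,
\begin{align*}
 \sum_i\lambda_i&=\int_XD\rho_k\,d\mu
   =\int_X(kf-\mathrm{div}\,v)\rho_k\,d\mu,\\
 \sum_i\lambda_i^2&=\int_XD^2\rho_k\,d\mu
   =\int_X(k^2f^2+O(k))\rho_k\,d\mu.
\end{align*}
Both $f$ and $\mathrm{div}\,v$ have integral zero, so
Proposition~\ref{prop:density} gives $a_0=0$, $a_1=\frac12\int_XfS\,d\mu$ and
$\Vert\beta\Vert^2=\int_Xf^2\,d\mu$. This proves the two formulae. They show
that the Hamiltonian of $\chi$ is $-\frac12$ times the projection of $S-\hat S$
onto the mean zero Hamiltonians, which gives the last statement.
\end{proof}

The choice of twist in the following proof is the one made in~\cite{Sz06}.

\begin{thm}\label{thm:main}
Let $T$ be a torus of automorphisms of $(X,L)$, with extremal vector field
$\chi$. Suppose that a test-configuration compatible with $T$ induces the
action $\alpha$ on its central fibre, and that $F_\chi(\alpha)<0$. Then every
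K\"ahler metric $\omega\in2\pi c_1(L)$ satisfies
\[ \Vert S(\omega)-\hat S\Vert_{L^2}^2\geq
   4(2\pi)^n\frac{F_\chi(\alpha)^2}{\Vert\alpha\Vert^2}
   +\Vert\chi\Vert_{L^2}^2. \]
\end{thm}
\begin{proof}
Write $\alpha=\bar\alpha+\beta$ with $\beta\in\mathfrak{t}$ and $\bar\alpha$
orthogonal to $\mathfrak{t}$. Then
$F(\beta)=\langle\chi,\beta\rangle=\langle\chi,\alpha\rangle$, so
$F(\bar\alpha)=F_\chi(\alpha)<0$. In particular $\Vert\bar\alpha\Vert>0$, by
Theorem~\ref{thm:don}. Let
\[ \gamma=b\bar\alpha-\chi,\qquad
   b=-\frac{F_\chi(\alpha)}{\Vert\bar\alpha\Vert^2}>0. \]
Since $F(\chi)=\Vert\chi\Vert^2$, we have
\[ -F(\gamma)=\frac{F_\chi(\alpha)^2}{\Vert\bar\alpha\Vert^2}
   +\Vert\chi\Vert^2=\Vert\gamma\Vert^2. \]
Theorem~\ref{thm:don} now says that
$\Vert S-\hat S\Vert_\mu^2\geq4\Vert\gamma\Vert^2$. Multiply by $(2\pi)^n$, and
use Lemma~\ref{lem:ham} and $\Vert\bar\alpha\Vert\leq\Vert\alpha\Vert$.
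\end{proof}

\begin{cor}
If $2\pi c_1(L)$ contains an extremal metric, then $(X,L)$ is K-semistable
relative to any maximal torus $T$ of automorphisms.
\end{cor}
\begin{proof}
The scalar curvature of an extremal metric $\omega$ is the Hamiltonian of a
holomorphic Killing field~\cite{Cal82}. The closure of its flow is a torus $T'$
of automorphisms of $(X,L)$ preserving $\omega$. Maximal tori are conjugate, so
after pulling back $\omega$ by an automorphism we can assume that
$T'\subset T$. The extremal vector field $\chi'$ of $T'$ is the orthogonal
projection of $\chi$ onto the Lie algebra of $T'$. By Lemma~\ref{lem:ham},
\[ \Vert S(\omega)-\hat S\Vert_{L^2}=\Vert\chi'\Vert_{L^2}
   \leq\Vert\chi\Vert_{L^2}, \]
so Theorem~\ref{thm:main} rules out $F_\chi(\alpha)<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN15}
K.~Behrend and B.~Noohi, \emph{Moduli of non-commutative polarized schemes},
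arXiv:1507.07054.

\bibitem{Be03}
B.~Berndtsson, \emph{Bergman kernels related to Hermitian line bundles over
compact complex manifolds}, Contemp. Math. \textbf{332} (2003), 1--17.

\bibitem{Cal82}
E.~Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry
(S.-T. Yau, ed.), Princeton, 1982.

\bibitem{Ch09}
X.~X. Chen, \emph{Space of K\"ahler metrics III: on the lower bound of the
Calabi energy and geodesic distance}, Invent. Math. \textbf{175} (2009),
453--503.

\bibitem{De18}
R.~Dervan, \emph{Relative K-stability for K\"ahler manifolds},
arXiv:1611.00569.

\bibitem{Don02}
S.~K. Donaldson, \emph{Scalar curvature and stability of toric varieties},
J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{Don05}
S.~K. Donaldson, \emph{Lower bounds on the Calabi functional},
J. Differential Geom. \textbf{70} (2005), 453--472.

\bibitem{Don15}
S.~K. Donaldson, \emph{Algebraic families of constant scalar curvature K\"ahler
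metrics}, arXiv:1503.05174.

\bibitem{Fi22}
S.~Finski, \emph{On the metric structure of section ring}, arXiv:2209.03853.

\bibitem{Fi24}
S.~Finski, \emph{Toeplitz operators, submultiplicative filtrations and weighted
Bergman kernels}, arXiv:2411.05566.

\bibitem{Fr26}
G.~Frey, \emph{A lower bound on the Calabi functional for a degeneration of
polarized varieties}, arXiv:2604.14040.

\bibitem{FM95}
A.~Futaki and T.~Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector
fields associated with K\"ahler classes}, Math. Ann. \textbf{301} (1995),
199--210.

\bibitem{Hi26}
T.~Hisamoto, \emph{Lower bound of the Calabi functional and non-Archimedean
K-energy}, arXiv:2611.11938.

\bibitem{Lu00}
Z.~Lu, \emph{On the lower order terms of the asymptotic expansion of
Tian-Yau-Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem{Sz06}
G.~Sz\'ekelyhidi, \emph{Extremal metrics and K-stability}, Ph.D. thesis,
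Imperial College, London, 2006, arXiv:math/0611002.

\bibitem{Sz14}
G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Graduate
Studies in Mathematics, vol.~152, Amer. Math. Soc., 2014.

\bibitem{Ti90}
G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{WN12}
D.~Witt Nystr\"om, \emph{Test configurations and Okounkov bodies}, Compos.
Math. \textbf{148} (2012), 1736--1756.

\bibitem{Xi21}
M.~Xia, \emph{On sharp lower bounds for Calabi-type functionals and
destabilizing properties of gradient flows}, Anal. PDE \textbf{14} (2021),
no.~6.

\bibitem{Ze98}
S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math.
Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
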